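# The fast Newtonian limit for perfect fluids in gravitational radiation of finite amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct Newtonian limits of the Einstein–Euler equations for a fluid body immersed in gravitational radiation whose amplitude is independent of $\epsilon=v_T/c$. Oliynyk's fast Newtonian limit allows amplitude $O(\epsilon^2)$. Here the radiation may be any vacuum spacetime that disperses at nearly the linear rate in harmonic coordinates, such as those of Lindblad and Rodnianski. The fluid crosses an initial layer, in which it is deformed by an amount independent of $\epsilon$. It then follows a Poisson–Euler solution, with error $O(\epsilon^{1-\sigma})$, on any compact time interval on which that solution is regular. The Newtonian initial data are given explicitly in terms of the scattering of timelike geodesics.

## 1. Introduction

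Let $\epsilon=v_T/c$ be the ratio of a typical fluid speed to the speed of light, and let $t$ be Newtonian time. In the dimensionless variables of [14], with time coordinate $x^0=\tau=t/\epsilon$, the Einstein–Euler equations are
$$
G^{ij}=2T^{ij},\qquad \nabla^g_iT^{ij}=0,\qquad T^{ij}=\epsilon^2(\rho+\epsilon^2p)u^iu^j+\epsilon^4pg^{ij},\qquad u^iu_i=-1. \tag{1.1}
$$
Lower case indices run from 0 to 3 and upper case indices from 1 to 3. As in [14], we take a polytropic fluid and use Makino's variable $\alpha$ [11]:
$$
p=K\rho^{(n+1)/n},\qquad \rho=\rho(\alpha)=(4Kn(n+1))^{-n}\alpha^{2n},\qquad K>0,\quad n\in\mathbb N. \tag{1.2}
$$
The expected limit as $\epsilon\searrow0$ is the Poisson–Euler system, whose Makino form is
$$
\partial_t\tilde\alpha+\tilde w\cdot\nabla\tilde\alpha+\frac{\tilde\alpha}{2n}\operatorname{div}\tilde w=0,\qquad
\partial_t\tilde w+\tilde w\cdot\nabla\tilde w+\frac{\tilde\alpha}{2n}\nabla\tilde\alpha=-\nabla\tilde\Phi,\qquad
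\tilde\Phi=\Delta^{-1}\rho(\tilde\alpha). \tag{1.3}
$$

Newtonian limits without symmetry were constructed by Rendall [17] for Vlasov matter and by Oliynyk [12] for fluids. Post-Newtonian expansions were obtained in [13], and cosmological limits in [8, 9, 15]. The closest result to ours is the fast Newtonian limit of [14]. It admits freely specified radiation, of size $g-\eta=O(\epsilon^2)$ in the weighted space $H^{k+1}_\delta$ with $-1<\delta<-1/2$, and gives convergence on a short time interval. To our knowledge, this is the largest amplitude treated in the literature for asymptotically flat fluid bodies. In all of these works the radiation amplitude vanishes in the limit. Fixed curved backgrounds occur in work on the geodesic hypothesis [18, 19], but there the body is small compared with the scale on which the background varies.

The aim of this article is to raise the amplitude from $O(\epsilon^2)$ to $O(1)$, with wavelength comparable to the size of the body. The radiation then obeys the full nonlinear Einstein equations, and its mass exceeds that of the fluid by a factor of order $\epsilon^{-2}$.

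Fix an integer $k\ge4$. A **$\nu$-dispersive background of amplitude $\lambda$** is a smooth vacuum metric $\hat g$ on $[0,\infty)\times\mathbb R^3$, in harmonic coordinates and with spacelike slices $\tau=\text{const}$, such that
$$
|Z_1\cdots Z_m(\hat g_{ij}-\eta_{ij})|\le\lambda(1+\tau+r)^{-1+\nu},\qquad 0\le m\le k+6. \tag{1.4}
$$
Here $r=|x|$, and each $Z_l$ is a translation, rotation or boost field, or the scaling field $S=\tau\partial_\tau+x\cdot\nabla$.

Radiation of this size changes velocities by a fixed fraction of the speed of light, so slow motion has to be measured against freely falling observers. Lemma 3.1 shows that the timelike geodesics of $\hat g$ with $dx/d\tau\to0$ form a family $x=X(\tau,y)$, $y\in\mathbb R^3$, labelled so that $X(\tau,y)-X(\tau,0)\to y$. A bounded open set $\Omega$ is **caustic-free** if $X(\tau,\cdot)$ is an injective immersion on $\overline\Omega$ for every $\tau\ge0$.

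We describe the fluid in the coordinates $(\tau,y)$ by $W=(\alpha,w)$, where $dy/d\tau=\epsilon w$ along the flow lines. Write the background in these coordinates as $-\hat u^\flat\otimes\hat u^\flat+\gamma_{IJ}dy^Idy^J$, where $\hat u=\ell^{-1}\partial_\tau$ is the unit tangent of the geodesics, and set
$$
W^\sharp=\big((\det\gamma)^{1/(4n)}\alpha,\ \ell^{-1}\gamma_{IJ}w^J\big). \tag{1.5}
$$
The norm of $H^m_\delta$ is $\sum_{j\le m}\|(1+r)^{j-\delta-3/2}\nabla^j\phi\|_{L^2}$.

**Theorem 1.1.** *Let $k\ge4$ and $0<\sigma<1/4$. There is a $\nu=\nu(k,\sigma)>0$ with the following property.*

*Let $\hat g$ be a $\nu$-dispersive background of any amplitude. Let $T,R>0$, and let $\tilde W=(\tilde\alpha,\tilde w)\in C^0([0,T],H^{k+1}(B_{4R}))$ solve (1.3) with $\operatorname{supp}\tilde\alpha(t)\subset B_R$. Suppose that $\operatorname{supp}\tilde\alpha(0)$ lies in a caustic-free set $\Omega\subset B_R$. Call a family of data at $\tau=0$ admissible if it satisfies the constraints, the harmonic gauge condition, and*
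$$
\|g-\hat g\|_{H^{k+1}_{-1/2}}+\|\partial_\tau(g-\hat g)\|_{H^k_{-3/2}}\lesssim\epsilon^2, \tag{1.6}
$$
$$
\operatorname{supp}\alpha\subset\operatorname{supp}\tilde\alpha(0),\qquad \|W^\sharp-\tilde W(0)\|_{H^k(\Omega)}\lesssim\epsilon. \tag{1.7}
$$
*Then, for small $\epsilon$:*

*(i) Any fluid data satisfying (1.7), together with any solution in $H^{k+1}_{-1/2}\times H^k_{-3/2}$ of the linearized vacuum constraints, generate an admissible family.*

*(ii) Every admissible family launches solutions of (1.1) in harmonic gauge on $[0,T/\epsilon]\times\mathbb R^3$.*

*(iii) There is a $\tau_1$ independent of $\epsilon$ such that the fluid is supported in $\Omega_\tau$, where $\Omega_\tau=\Omega$ for $\tau<\tau_1$ and $\Omega_\tau=B_{2R}$ for $\tau\ge\tau_1$. Moreover,*
$$
\|W^\sharp(\tau)-\tilde W(\epsilon\tau)\|_{H^k(\Omega_\tau)}\lesssim\epsilon(1+\tau)^\sigma\lesssim\epsilon^{1-\sigma},\qquad 0\le\tau\le T/\epsilon .
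$$

*(iv) The field $h=\epsilon^{-2}(g-\hat g)$ satisfies $\|\partial h\|_{H^k(\mathbb R^3)}\lesssim(1+\tau)^{1/2+\sigma}$. For $\tau\ge\tau_1$, its derivatives evaluated at $x=X(\tau,y)$ satisfy*
$$
\|\partial_\tau h_{ij}\|_{H^k(B_{2R})}+\|\nabla h_{ij}+2\delta_{ij}\nabla\tilde\Phi(\epsilon\tau,y)\|_{H^k(B_{2R})}\lesssim(1+\tau)^{-1+\sigma}.
$$

*(v) If $\hat g=\eta$, then (iii) holds with $\sigma=0$.*

The hypotheses on $\hat g$ and $\Omega$ hold throughout a fixed neighbourhood of Minkowski space. Consider smooth vacuum data on $\mathbb R^3$ with metric $(1+\chi_\infty M/r)\delta+h^1$ and second fundamental form $\mathsf k$, where $\chi_\infty$ cuts off the origin. Fix $0<\varsigma<1/2$ and put
$$
\lambda_*=M+\sum_{j\le k+9}\|(1+r)^{1/2+\varsigma+j}\nabla^j(\nabla h^1,\mathsf k)\|_{L^2}.
$$

**Corollary 1.2.** *There is a $\lambda_0(k,\sigma,\varsigma,R)>0$, independent of $\epsilon$, such that if $\lambda_*\le\lambda_0$, then the development of these data is $\nu$-dispersive and $B_R$ is caustic-free. Hence every solution $\tilde W$ with the regularity and support in Theorem 1.1 is a Newtonian limit on each of these backgrounds.*

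The interpretation is as follows. During the initial layer the body falls freely and retains its mass and circulation, which are the quantities encoded in (1.5). The layer is nontrivial unless $\hat g$ is flat along the body: if $\gamma$ is independent of $\tau$, then $\hat u$ is parallel, and a four-dimensional vacuum metric with a parallel timelike field is flat. Afterwards $W^\sharp-W=O(\tau^{-1+\nu})$, so $W$ itself converges at rate $\epsilon^{1-\sigma}$ at every Newtonian time $t>0$.

For $\hat g=\eta$ we have $X=y$ and $W^\sharp=W$, and the data of [14] are admissible. Part (v) therefore recovers the fluid estimate of [14]. It also gains one derivative, includes the endpoint $\delta=-1/2$, and removes the restriction to short times. For curved backgrounds we do not know whether $\sigma$ can be removed. We do not construct backgrounds with large $\lambda$, although the proof uses no smallness of $\lambda$.

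Several tools come from earlier work. The subtraction of the Newtonian potential and the cutoff of the force in the vacuum region follow [12, 14]. The weak null structure is due to Lindblad and Rodnianski [7], and ghost weights to Alinhac [1]. Luk and Oh [10] showed how to use the weak null structure in energy estimates around large dispersive solutions. The interior estimate for second derivatives is of Klainerman–Sideris type [6]. The stability theorems of [7, 10] do not apply to $g$ itself, because the fluid does not disperse and (1.6) allows slower decay than they require.

## 2. Reduced Einstein equations

Set
$$
\omega=x/r,\qquad q=r-\tau,\qquad \langle q\rangle=1+|q|,\qquad \theta=1+\tau,\qquad \tau_+=1+\tau+r.
$$
We work on $\tau\le T/\epsilon$, so $\epsilon\lesssim\theta^{-1}$. Constants never depend on $\epsilon$ or $\tau$. We write
$$
a\preceq b\quad\text{if}\quad a\le C\theta^{c\nu}b\ \text{ with $c$ depending only on $k$.}
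$$
This notation is used finitely many times. We choose $\nu\le1/100$ so that every exponent $c\nu$ that occurs is less than $\sigma$.

Our commuting operators are $\Gamma^\beta=\partial_1^{\beta_1}\partial_2^{\beta_2}\partial_3^{\beta_3}S^{\beta_0}$, always with $\beta_0\le2$. They act on Cartesian components. Let $\|\cdot\|$ be the norm of $L^2(\mathbb R^3)$, put $\|\phi\|_m=\sum_{|\beta|\le m}\|\Gamma^\beta\phi\|$, and let $\Gamma\phi$ denote the array $(\Gamma^\beta\phi)_{|\beta|\le k}$. Sobolev embedding uses only spatial derivatives. The usual product and composition estimates therefore hold for $\|\cdot\|_m$ when $m\ge3$, and they do not increase the number of factors $S$.

The harmonic gauge condition is
$$
g^{jl}(\partial_jg_{li}-\tfrac12\partial_ig_{jl})=0. \tag{2.1}
$$
In this gauge the Einstein equations, divided by $-g^{00}$, become
$$
\Box g+H^{ij}(g)\partial_i\partial_jg=F(g)(\partial g,\partial g)+\epsilon^2\mathcal M, \tag{2.2}
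$$
where $\Box=-\partial_\tau^2+\Delta$ and
$$
H^{ij}(g)=-\frac{g^{ij}}{g^{00}}-\eta^{ij},\qquad
\mathcal M_{ij}=\frac{2}{g^{00}}\big(2(\rho+\epsilon^2p)u_iu_j+(\rho-\epsilon^2p)g_{ij}\big).
$$
Note that $H^{00}=0$. The symmetric bilinear map $F(g)$ is smooth in $g$. By [7], $F_{ij}(\eta)(\partial\phi,\partial\phi)$ is a constant-coefficient combination of the standard null forms plus $P(\partial_i\phi,\partial_j\phi)$, where
$$
P(\pi,\phi)=\tfrac14\operatorname{tr}_\eta\pi\operatorname{tr}_\eta\phi-\tfrac12\pi^{ij}\phi_{ij}.
$$

Subtracting the equation for $\hat g$ gives
$$
\mathcal Ph=\mathcal Lh+\mathcal N+\mathcal M, \tag{2.3}
$$
where
$$
\begin{aligned}
\mathcal P\phi&=\Box\phi+H^{ij}(g)\partial_i\partial_j\phi-\epsilon^2F(g)(\partial h,\partial\phi),\\
\mathcal L\phi&=-(H'(\hat g)\phi)^{ij}\partial_i\partial_j\hat g+2F(\hat g)(\partial\hat g,\partial\phi)+(F'(\hat g)\phi)(\partial\hat g,\partial\hat g).
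\end{aligned}
$$
The remainder $\mathcal N$ is a sum of terms $\epsilon^2hh\,\partial^2\hat g$, $\epsilon^2hh\,\partial\hat g\,\partial\hat g$ and $\epsilon^2h\,\partial\hat g\,\partial h$, with coefficients smooth in $(\hat g,\epsilon^2h)$.

Let $L_i=(-1,\omega)$, $L^i=(1,\omega)$ and $\phi_{LL}=\phi_{ij}L^iL^j$. Define the good derivatives $\bar\partial_i=\partial_i+L_i\partial_\tau$, and put $\hat h=\hat g-\eta$. The standard inequality $\langle q\rangle|\partial\phi|+\tau_+|\bar\partial\phi|\lesssim\sum|Z\phi|$ and (1.4) give
$$
|\partial^m\Gamma\hat h|\lesssim\tau_+^{-1+\nu}\langle q\rangle^{-m},\qquad
|\bar\partial\partial^m\Gamma\hat h|\lesssim\tau_+^{-2+\nu}\langle q\rangle^{-m},\qquad m\le2. \tag{2.4}
$$
The same bounds hold for $\hat H=H(\hat g)$.

Let $\mathcal G_i\phi=\eta^{jl}(\partial_j\phi_{li}-\frac12\partial_i\phi_{jl})$. Since $L^i\mathcal G_i\phi=-(\partial_\tau\phi)_{LL}+O(|\bar\partial\phi|)$, we have
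$$
|(\partial\phi)_{LL}|\lesssim|\mathcal G\phi|+|\bar\partial\phi|. \tag{2.5}
$$
By (2.1), $\mathcal G\hat h$ has the form $\hat h\,\partial\hat h$. Also $\hat H^{ij}=-\hat h^{ij}-\hat h_{00}\eta^{ij}+O(\hat h^2)$. Hence
$$
|(\partial\Gamma\hat h)_{LL}|+|L_iL_j\partial\Gamma\hat H^{ij}|\lesssim\tau_+^{-2+2\nu}. \tag{2.6}
$$
Finally, define $\Pi\phi=\phi-\phi_{00}L\otimes L$, where $(L\otimes L)_{ij}=L_iL_j$. This projection depends only on $\omega$ and annihilates $L\otimes L$.

**Lemma 2.1.** *For $|\beta|\le k$ we have $\Gamma^\beta\mathcal Lh=\mathfrak b\,L\otimes L+\mathfrak r$, where*
$$
\begin{aligned}
|\mathfrak b|&\lesssim\tau_+^{-1+\nu}\langle q\rangle^{-1}|\Pi\partial_\tau\Gamma h|,\\
|\mathfrak r|&\lesssim\tau_+^{-1+\nu}\big(\langle q\rangle^{-1}|\bar\partial\Gamma h|+\langle q\rangle^{-2}|(\Gamma h)_{LL}|\big)+\tau_+^{-2+2\nu}\big(|\partial\Gamma h|+\langle q\rangle^{-1}|\Gamma h|\big).
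\end{aligned}
$$

*Proof.* Terms at least quadratic in $\hat h$ are bounded by the last group. The other terms are bilinear in $(\hat h,h)$ with constant coefficients. Since $[S,\partial]=-\partial$, applying $\Gamma^\beta$ produces the same expressions in $(\Gamma\hat h,\Gamma h)$.

Substitute $\partial_i=\bar\partial_i-L_i\partial_\tau$. The first term of $\mathcal L$ gives $(\Gamma h)_{LL}\partial_\tau^2\Gamma\hat h+O(|\Gamma h||\bar\partial\partial\Gamma\hat h|)$. The second gives $2L_iL_jP(\partial_\tau\Gamma\hat h,\partial_\tau\Gamma h)$, plus products in which one derivative is good. Now use the identity $P(\pi,\phi)=P(\pi,\Pi\phi)-\frac12\phi_{00}\pi_{LL}$ together with (2.4) and (2.6). ∎

## 3. Regularized Euler equations

### 3.1. Comoving coordinates

**Lemma 3.1.** *The timelike geodesics of $\hat g$ with $dx/d\tau\to0$ are exactly the curves of a $C^{k+4}$ family*
$$
X(\tau,y)=z(\tau)+y+\xi(\tau,y),\qquad \xi(\tau,0)=0.
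$$
*Locally uniformly in $y$,*
$$
|z|\lesssim\theta^\nu,\qquad |\dot z|+|\xi|\lesssim\theta^{-1+\nu},\qquad |\partial^2_{\tau,y}X|\lesssim\theta^{-2+\nu}. \tag{3.1}
$$
*These bounds persist under up to $k+2$ applications of $\partial_y$ and $\theta\partial_\tau$. If $\lambda$ is small in terms of $R$, $k$ and $\nu$, then $B_R$ is caustic-free.*

*Proof.* Geodesics solve $\ddot x=\mathcal F(\tau,x,\dot x)$, where $\mathcal F$ is a polynomial in $\dot x$ with Christoffel symbols as coefficients. For $\tau\ge1$, $r\le\tau/2$ and $|v|\le1$, (1.4) gives
$$
|(\tau\partial_\tau)^j\partial_x^a\partial_v^b\mathcal F|\lesssim\tau^{-2+\nu-|a|},\qquad j+|a|\le k+5. \tag{3.2}
$$
On $[\tau_0,\infty)$ consider the equations
$$
\dot z(\tau)=-\int_\tau^\infty\mathcal F(s,z,\dot z)\,ds,\qquad z(\tau_0)=0,
$$
$$
\xi(\tau)=\int_\tau^\infty(s-\tau)\big[\mathcal F(s,z+y+\xi,\dot z+\dot\xi)-\mathcal F(s,z,\dot z)\big]\,ds,
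$$
with the norms $\sup\tau^{1-\nu}|\dot z|$ and $\sup(\tau^{1-\nu}|\xi|+\tau^{2-\nu}|\dot\xi|)$. By (3.2), the right sides are bounded at zero uniformly in $\tau_0$, and their Lipschitz constants on fixed balls are $O(\tau_0^{-1+\nu})$. The contraction principle gives $z$. It then gives $\xi$, on a later half-line that depends on a bound for $|y|$.

The $y$-derivatives of $\xi$ solve linear equations of the same type. The inhomogeneous part of the integrand is $O(s^{-3+\nu})$ for first derivatives and $O(s^{-4+\nu})$ for higher ones. The linear part remains a contraction when the weights are increased by one power of $\tau$. This proves the bounds on $y$-derivatives, and the differential equation gives those on $\tau$-derivatives. The curves are timelike for large $\tau$. They extend back to $\tau=0$ because timelike curves have bounded coordinate speed.

Conversely, suppose that $\dot x\to0$ along a geodesic. Then (3.2) gives $\dot x=O(\tau^{-1+\nu})$, $x=O(\tau^\nu)$ and $\ddot x-\ddot z=O(\tau^{-3+2\nu})$. Thus $x-z$ has a limit $y$, and a second use of (3.2) gives $\ddot x-\ddot z=O(\tau^{-3+\nu})$. Uniqueness of the fixed point implies $x=X(\cdot,y)$.

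For small $\lambda$, (3.2) carries a factor $\lambda$, and $\tau_0$ can be chosen independently of $\lambda$. The fixed point estimates and Gronwall's inequality on $[0,\tau_0]$ give $|\partial_yX-I|\le C\lambda$ on $[0,\infty)\times\overline{B_R}$. This proves the last assertion. ∎

Fix $\chi\in C_c^\infty(B_{3R})$ with $\chi=1$ on $B_{2R}$.

**Lemma 3.2.** *For $\tau_1$ large there is a $C^{k+3}$ family of diffeomorphisms $Y(\tau,\cdot)$ of $\mathbb R^3$, each a translation outside a fixed ball, with the following properties. The curves $y=\text{const}$ are uniformly timelike, $Y=z+y+\chi(y/2)\xi$ for $\tau\ge\tau_1$, and $Y=X$ on the tube $\mathcal T=\{(\tau,y):y\in\Omega_\tau\}$.*

*Proof.* By (3.1), the stated formula defines such a family for $\tau\ge\tau_1-1$ if $\tau_1$ is large. On $[0,\tau_1]$, use a partition of unity to join its velocity field to three others: $\partial_\tau X\circ X^{-1}$ near the tube over $\overline\Omega$, zero for large $r$, and the coordinate velocity of the unit normal elsewhere. For large $r$, take the partition to depend only on $\tau$. The timelike velocities at a point form a convex set, so the resulting field is timelike. Its backward flow from $\tau_1$ defines $Y$. ∎

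Let $\Theta(\tau,y)=(\tau,Y(\tau,y))$, and denote the pullbacks of $g,\hat g,h$ by $\mathbf g,\hat{\mathbf g},\mathbf h$. On $|y|\le3R$, (1.4) and (3.1) give
$$
|\hat{\mathbf g}-\eta|\lesssim\theta^{-1+\nu},\qquad |\partial\hat{\mathbf g}|\lesssim\theta^{-2+\nu}, \tag{3.3}
$$
$$
\partial_l\mathbf h_{ij}=(\partial_lh_{ij})\circ\Theta+O(\theta^{-1+\nu})\,\partial h\circ\Theta+O(\theta^{-2+\nu})\,h\circ\Theta. \tag{3.4}
$$
These coefficient bounds persist under $k+1$ applications of $\partial_y$ and $\tau\partial_\tau$. In the new coordinates,
$$
S=\tau\partial_\tau+(\partial_yY)^{-1}(Y-\tau\partial_\tau Y)\cdot\nabla_y,
$$
and the coefficient of $\nabla_y$ is $O(\theta^\nu)$. On this region, the norms $\|\cdot\|_m$ and their analogues built from $\partial_y$ and $\tau\partial_\tau$ are therefore equivalent in the sense of $\preceq$. Ordinary Sobolev norms are uniformly equivalent.

### 3.2. Symmetric hyperbolic form

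Put $V=(a,v)=\epsilon W$, and let $u$ be the unit vector proportional to $\partial_\tau+v^I\partial_{y^I}$. The vectors $e_I=\partial u/\partial v^I=u^0(\partial_{y^I}+u_Iu)$ span $u^\perp$. Set $\kappa=1+a^2/(4n(n+1))$ and $b=a/(2n\kappa)$. By (1.2), the Euler equations follow from
$$
\kappa^{-2}u(a)+b\,\nabla^g_iu^i=0,\qquad g(e_I,\nabla^g_uu)+b\,e_I(a)=0. \tag{3.5}
$$
This system has the form
$$
A^j(\mathbf g,V)\partial_jV=B(\mathbf g,V)\partial\mathbf g,\qquad
A^j=\begin{pmatrix}\kappa^{-2}u^j&b\,e_J^j\\ b\,e_I^j&g(e_I,e_J)u^j\end{pmatrix}.
$$
The coefficients are smooth, $A^0$ is positive definite for small $V$, and $A^I(\mathbf g,0)=0$. The first row of $B$ contains a factor $a$. Since $\hat u$ is geodesic, $B(\hat{\mathbf g},0)\partial\hat{\mathbf g}=0$ on $\mathcal T$. At the Minkowski metric,
$$
\begin{gathered}
A^0(\eta,0)=I,\qquad A^I(\eta,V)=\tilde A^I(V)+O(|V|^2),\\
B(\eta,0)\partial\mathbf h=\big(0,\ \tfrac12\partial_I\mathbf h_{00}-\partial_\tau\mathbf h_{0I}\big).
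\end{gathered} \tag{3.6}
$$
Here $\tilde A^I$ is linear in its argument, and (1.3) reads $\partial_t\tilde W+\tilde A^I(\tilde W)\partial_I\tilde W=-(0,\nabla\tilde\Phi)$.

## 4. Limit equations

### 4.1. The Newtonian equations

Replace $\tilde w$ by $\chi\tilde w$, extended by zero. This changes nothing in $B_{2R}$. Define
$$
f=\partial_t\tilde W+\tilde A^I(\tilde W)\partial_I\tilde W+\chi\,(0,\nabla\tilde\Phi).
$$
Then $f$ is supported in $B_{3R}\setminus B_{2R}$ and its first component vanishes. By (1.3), $\partial_t^jf\in C^0([0,T],H^{k-j})$ for $j\le2$.

On all of $\mathbb R^3$ we will solve
$$
A^j(\mathbf g,V)\partial_jV=\chi\big[B(\mathbf g,V)\partial\mathbf g-B(\hat{\mathbf g},0)\partial\hat{\mathbf g}\big]+\epsilon^2f(\epsilon\tau,y). \tag{4.1}
$$
This system agrees with (3.5) on $\mathcal T$.

### 4.2. The initial layer

Dividing (4.1) by $\epsilon$ and setting $\epsilon=0$ gives the ordinary differential equation
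$$
\partial_\tau W=\mathsf mW,\qquad \mathsf mW=\chi\,A^0(\hat{\mathbf g},0)^{-1}\big(\partial_VB(\hat{\mathbf g},0)W\big)\partial\hat{\mathbf g}.
$$
By (3.3), $\|\mathsf m\|_{C^{k+1}}\lesssim\theta^{-2+\nu}$. Hence there is a fundamental matrix $\mathcal U(\tau,y)$ with
$$
\partial_\tau\mathcal U=\mathsf m\,\mathcal U,\qquad \|\mathcal U^{\pm1}-I\|_{C^{k+1}}\lesssim\theta^{-1+\nu}. \tag{4.2}
$$
The first component of $\mathcal UW$ is a multiple of $\alpha$.

**Lemma 4.1.** *On $\mathcal T$ we have $\mathcal U^{-1}W=W^\sharp$.*

*Proof.* On $\mathcal T$, the equation $\partial_\tau W=\mathsf mW$ is the linearization of (3.5) at $V=0$, with the metric fixed at $\hat g$. Its first component is $\hat u(\alpha)+\frac{\alpha}{2n}\operatorname{div}\hat u=0$. Since $|\det\hat{\mathbf g}|=\ell^2\det\gamma$, this says that $(\det\gamma)^{1/(4n)}\alpha$ is independent of $\tau$.

The remaining components linearize the geodesic equation $\iota_udu^\flat=0$. Because $\iota_{\partial_\tau}d\hat u^\flat=0$, Cartan's formula shows that the components of $d\hat u^\flat$ are independent of $\tau$. They tend to zero by (3.3), so $d\hat u^\flat=0$.

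The variation of $u^\flat$ is $\vartheta=\ell^{-1}\gamma_{IJ}w^Jdy^I$. The linearized equation is therefore $\iota_{\partial_\tau}d\vartheta=0$, that is, $\partial_\tau\vartheta_I=0$. Thus $W^\sharp$ is conserved. Since $W^\sharp-W\to0$ as $\tau\to\infty$, the lemma follows. ∎

### 4.3. The combined approximation

Set $\bar W=(\bar\alpha,\bar w)=\mathcal U(\tau)\tilde W(\epsilon\tau)$. This is bounded in $H^{k+1}$, and (4.2) gives
$$
\partial_\tau\bar W+\epsilon\tilde A^I(\bar W)\partial_I\bar W=\mathsf m\bar W+\epsilon\big[f-\chi\,(0,\nabla\Delta^{-1}\rho(\bar\alpha))\big]+O_{H^k}(\epsilon\theta^{-1+\nu}). \tag{4.3}
$$
We denote the error by $Q=W-\bar W$.

## 5. Uniform existence

### 5.1. Initial data

**Proposition 5.1.** *Statement (i) of Theorem 1.1 holds.*

*Proof.* Let $\mathcal C$ be the constraint map, acting on a Riemannian metric $\bar g$ and its conjugate momentum $\pi$. Near the background data it is smooth from perturbations in $H^{k+1}_{-1/2}\times H^k_{-3/2}$ to $H^{k-1}_{-5/2}$. Let $\mathcal C'$ be its derivative there. Bartnik [3, §3] proved that $\mathcal C':H^2_{-1/2}\times H^1_{-3/2}\to H^0_{-5/2}$ is surjective at every asymptotically flat data set of this class.

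We raise the regularity by a device from [4]. Restrict $\mathcal C'$ to the variations $(\varphi\bar g,\ \mathrm{Lie}_\zeta\bar g-(\operatorname{div}\zeta)\bar g)$. Up to nonzero factors, this gives $\Delta_{\bar g}$ on each component of $(\varphi,\zeta)$, plus lower order terms that are compact from $H^2_{-1/2}$ to $H^0_{-5/2}$. The restricted operator is therefore Fredholm [2]. By surjectivity and density, its range has a complement spanned by the images of finitely many smooth, compactly supported variations. Weighted elliptic regularity [2] now shows that $\mathcal C'$ maps $H^{k+1}_{-1/2}\times H^k_{-3/2}$ onto $H^{k-1}_{-5/2}$. Let $\mathcal J$ be a bounded right inverse.

Give $g$ the initial lapse and shift of $\hat g$. The constraints become $\mathcal C(\bar g,\pi)=\epsilon^2\mathcal S_\epsilon(\bar g)$, where the matter term $\mathcal S_\epsilon$ is bounded and Lipschitz into $H^{k-1}_{-5/2}$, uniformly in $\epsilon$. Given $\mathfrak z\in\ker\mathcal C'$, perturb the background data by $\epsilon^2(\mathfrak z+\mathcal J\mathfrak y)$. The resulting equation $\mathfrak y=\mathcal S_\epsilon+O(\epsilon^2)$ is a contraction on a fixed ball.

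The momentum then determines $\partial_\tau g_{IJ}$, and (2.1) determines $\partial_\tau g_{0i}$. The same formulas hold for $\hat g$, so (1.6) follows. ∎

### 5.2. Local solutions

Fix an admissible family. By Lemma 4.1, $\|Q(0)\|_{H^k(\Omega)}\lesssim\epsilon$. Multiply $Q(0)$ by a cutoff supported in $\Omega$ and equal to one near $\operatorname{supp}\tilde\alpha(0)$. This defines $W(0)$ on $\mathbb R^3$ with $\|Q(0)\|_{H^k}\lesssim\epsilon$, and changes only the velocity in vacuum.

Equations (2.2) and (4.1) form a symmetric hyperbolic system for $(h-h(0),\partial h,W)$. The standard local theory [5, 16] gives a unique $H^k$ solution. It continues while its norm is bounded and the system remains uniformly hyperbolic, and the weighted regularity in (1.6) persists on bounded time intervals. Outside $\operatorname{supp}\chi$ we have $|\partial_\tau W|\lesssim|W||\nabla W|$, so $W$ vanishes there.

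In the coordinates $(\tau,x)$, define
$$
(\varrho,\mathsf j^I)=\sqrt{|\det g|}\,\rho\,\kappa^{-n}(u^0,u^I),\qquad \Phi=\Delta^{-1}\varrho,\qquad (h_0)_{ij}=-2\Phi\,\delta_{ij},\qquad \psi=h-h_0.
$$
Let $\mathcal B_\tau$ be a ball of fixed radius about $z(\tau)$ that contains $Y(\tau,B_{3R})$. We work on a maximal subinterval of $[0,T/\epsilon]$, starting at zero, on which
$$
\begin{gathered}
\|Q\|_{H^k}\le\epsilon^{1/2},\qquad \mathcal E:=\|\partial h\|_k\le\epsilon^{-3/4},\\
\|\partial\psi\|_{H^{k-1}(\mathcal B_\tau)}+\|\partial S\psi\|_{H^{k-2}(\mathcal B_\tau)}\le(\epsilon\theta)^{-1}.
\end{gathered} \tag{5.1}
$$
At $\tau=0$, $\partial\Gamma\phi$ involves only the Cauchy data of $\phi$. These inequalities therefore hold strictly at $\tau=0$ for small $\epsilon$.

The first equation in (4.1) says that $u(\alpha)$ is a multiple of $\alpha$, so $\operatorname{supp}\alpha$ moves with velocity $\epsilon w$. Up to time $\tau_1$ it moves by $O(\epsilon)$ and stays in $\Omega$. By (4.2) and (5.1), $|w-\tilde w|\lesssim\epsilon^{1/2}+\theta^{-1+\nu}$. Gronwall's inequality then shows that the relativistic and Newtonian flow lines differ by $O(\epsilon^{1/2})$, so the support always stays in $B_{2R}$.

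The fluid thus remains in $\mathcal T$, and $\nabla^g_iT^{ij}=0$ holds everywhere. By the Bianchi identities the gauge condition propagates, and we have a solution of (1.1). The first equation of (3.5) also gives
$$
\partial_\tau\varrho+\operatorname{div}\mathsf j=0. \tag{5.2}
$$

Put $\check H=H(g)-\hat H$. The inequalities $\|\phi\|_{L^6}\lesssim\|\nabla\phi\|$ and $\|\phi\|_{L^\infty}\lesssim\|\nabla\phi\|_{H^1}$ give
$$
\sum_{|\beta|<k}\|\Gamma^\beta\check H\|_{L^\infty}+\|\Gamma\check H\|_{L^6}+\|\partial\check H\|_{L^\infty}+\|\epsilon^2F(g)(\partial h,\cdot)\|_k\lesssim\epsilon^2\mathcal E\lesssim\theta^{-5/4}. \tag{5.3}
$$
Since $\|\tau_+^{-1+\nu}\langle q\rangle^{-1}\|_{L^6}\lesssim\theta^{-2/3+\nu}$, Hölder's inequality and (2.4) give
$$
\|\langle q\rangle\Gamma\mathcal N\|\lesssim\epsilon^2\mathcal E^2\theta^{-2/3+\nu}\lesssim\theta^{-1}. \tag{5.4}
$$

### 5.3. The Newtonian potential

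**Lemma 5.2.** *Under (5.1),*
$$
\|\partial h_0\|_k+\|\partial\nabla h_0\|_k\preceq1,\qquad \|\partial_\tau h_0\|_k+\|\mathcal M-\mathcal Ph_0\|_k\preceq\theta^{-1}.
$$

*Proof.* We use three facts about the Laplacian. First, $S\Delta^{-1}=\Delta^{-1}(S+2)$. Second, $\nabla^2\Delta^{-1}$ is bounded on $L^2$. Third, $\nabla\Delta^{-1}$ maps $L^{6/5}$ to $L^2$, so it is uniformly bounded on $L^2$ functions supported in $\mathcal B_\tau$. By (5.2), $\partial_\tau\Phi=-\Delta^{-1}\operatorname{div}\mathsf j$.

Equation (4.1) can be written
$$
\partial_\tau W=\epsilon c_1W\nabla W+(c_2W+\epsilon c_3\mathbf h)\partial\hat{\mathbf g}+\epsilon c_4\partial\mathbf h+\epsilon c_5f, \tag{5.5}
$$
where the $c_i$ are smooth in $(y,\hat{\mathbf g},\epsilon^2\mathbf h,\epsilon W)$. We claim that $\|(\tau\partial_\tau)^jW\|_{H^{k-j}}\preceq1$ for $j\le2$. For $j=0$ this follows from (5.1).

Suppose the claim holds up to some $j\le1$. For $i\le j$ we then have $\|S^i(\varrho,\mathsf j)\|_{H^{k-i}}\preceq1$, and hence $\|\partial S^ih_0\|_{H^{k-i}}\preceq1$. With the last bound in (5.1), this gives
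$$
\epsilon\theta\,\|\partial S^ih\|_{H^{k-1-i}(\mathcal B_\tau)}\preceq1.
$$
Multiply (5.5) by $\tau$ and apply $(\tau\partial_\tau)^j$. Using (3.3), (3.4), $\epsilon\tau\le T$ and $\epsilon\|\Gamma h\|_{L^2(\mathcal B_\tau)}\lesssim\epsilon\mathcal E\le1$, we obtain the claim for $j+1$.

Thus $\|W\|_k\preceq1$. Applying (5.5) without the factor $\tau$, and using only $\epsilon\mathcal E\le1$ for the metric terms, gives $\|\partial_\tau W\|_{k-1}\preceq1$. Since $\mathsf j=\varrho\,(\partial_\tau Y+\epsilon\,\partial_yY\,w)$, it follows that
$$
\|\varrho\|_k\preceq1,\qquad \|\mathsf j\|_k+\|\partial_\tau\mathsf j\|_{k-1}\preceq\theta^{-1}.
$$
This proves the stated bounds on $h_0$. It also gives $\|\partial_\tau^2h_0\|_k\preceq\theta^{-1}$, because every $\Gamma^\beta$ of order $k$ contains a spatial derivative.

The tensor $\mathcal M_{ij}+2\varrho\delta_{ij}$ equals $\rho(\alpha)$ times a smooth function of $(g,u,a)$ that vanishes at $(\eta,\partial_\tau,0)$. Hence $\|\mathcal M+2\varrho\delta\|_k\preceq\theta^{-1}$. Finally, $\Box h_0=-2\varrho\delta-\partial_\tau^2h_0$, and $\|(\mathcal P-\Box)h_0\|_k\preceq\theta^{-1}$ by (2.4), (5.3) and $H^{00}=0$. ∎

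### 5.4. Energy estimates

We use three increasing weights. The first is $\mu_1=2+\arctan q$, and the others are
$$
\mu_2=\begin{cases}1+\langle q\rangle^2,&q\ge0,\\ 1+\langle q\rangle^{-1},&q\le0,\end{cases}\qquad
\mu_3=\begin{cases}2-\langle q\rangle^{-1},&q\ge0,\\ \langle q\rangle^{-2},&q\le0.\end{cases}
$$
Each satisfies $\langle q\rangle^{-2}\mu\lesssim\mu'\lesssim\mu$. Moreover,
$$
1\le\mu_2\lesssim\langle q\rangle^2,\qquad \mu_3\approx\langle q\rangle^{-2}\mu_2\lesssim\mu_2'. \tag{5.6}
$$
For a weight $\mu$ and a tensor $\phi$, put
$$
E=\|\mu^{1/2}\partial\Gamma\phi\|,\qquad D=\|(\mu')^{1/2}\bar\partial\Gamma\phi\|,\qquad N(\tau)=\sup_{[0,\tau]}E+\Big(\int_0^\tau D^2\Big)^{1/2}.
$$

**Lemma 5.3.** *For each of the three weights,*
$$
N(\tau)\preceq E(0)+\int_0^\tau\|\mu^{1/2}\Gamma\mathcal P\phi\|.
$$

*Proof.* On a fixed bounded time interval this is the usual energy estimate, since $D\lesssim E$. We may therefore start at a large time, after which $|H|\lesssim\theta^{-1+\nu}$ is small.

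Let $\mathsf G=\eta+H$ and, for a scalar $\phi$,
$$
J^i=-\mathsf G^{ij}\partial_j\phi\,\partial_\tau\phi+\tfrac12\delta^i_0\mathsf G^{jl}\partial_j\phi\,\partial_l\phi .
$$
Then $J^0\approx|\partial\phi|^2$ and
$$
\partial_iJ^i=-\partial_\tau\phi\,\mathsf G^{ij}\partial_i\partial_j\phi-\partial_iH^{ij}\partial_j\phi\,\partial_\tau\phi+\tfrac12\partial_\tau H^{jl}\partial_j\phi\,\partial_l\phi .
$$
By (2.4), (2.6) and (5.3), the last two terms are bounded by a constant times
$$
\big(\theta^{-5/4}|\partial\phi|+\theta^{-1+\nu}\langle q\rangle^{-1}|\bar\partial\phi|\big)|\partial\phi|. \tag{5.7}
$$
We evaluate the weight at $q_*=q-\theta^{2\nu}$ in place of $q$. For large $\tau$,
$$
J^i\partial_iq_*=-\tfrac12|\bar\partial\phi|^2-2\nu\theta^{-1+2\nu}J^0+O(\theta^{-1+\nu}|\partial\phi|^2)\le-\tfrac12|\bar\partial\phi|^2,
$$
whatever the amplitude of the background.

We commute the equation using $\partial^2S=(S+2)\partial^2$. The commutators are multiples of $(\Gamma^{\beta'}H^{ij})\partial_i\partial_j\phi_1$, where $\beta'\ne0$ and $\phi_1=\Gamma^{\beta-\beta'}\phi$. There are three kinds of terms.

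*Terms with $\check H$.* Their weighted $L^2$ norm is at most $C\theta^{-5/4}$ times the energy norm, by (5.3). When $|\beta'|=k$ we use $L^6\times L^3$ and $\mu'\lesssim\mu$. The first order part of $\mathcal P$ obeys the same bound.

*Terms with $\hat H$ in which $\Gamma^{\beta'}$ contains a spatial derivative.* For $(i,j)\ne(0,0)$,
$$
\partial_i\partial_j\phi_1=-L_iL_j\,\omega\cdot\nabla\partial_\tau\phi_1+O(|\bar\partial\nabla\phi_1|).
$$
Since $\hat H^{00}=0$, (2.4) and (2.6) bound these terms by the bracket in (5.7), with $\nabla\phi_1$ in place of $\phi$.

*Terms with $\hat H$ in which $\Gamma^{\beta'}$ is a power of $S$.* These are $O(\theta^{-1+\nu}|\partial\nabla\phi_1|)$, and $\phi_1$ contains fewer factors $S$ than $\Gamma^\beta\phi$.

Let $\mathsf e_j^2$ and $\mathsf d_j^2$ be the sums of $\int\mu(q_*)J^0[\Gamma^\beta\phi]$ and $\int\mu'(q_*)|\bar\partial\Gamma^\beta\phi|^2$ over $|\beta|\le k$, $\beta_0\le j$. Set $\mathsf e_{-1}=0$. Since $\langle q_*\rangle\lesssim\theta^{2\nu}\langle q\rangle$, we have shown that
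$$
\frac{d}{d\tau}\mathsf e_j^2+\tfrac12\mathsf d_j^2\lesssim\theta^{-5/4}\mathsf e_j^2+\theta^{-1+3\nu}\mathsf d_j\mathsf e_j+\big(\|\mu(q_*)^{1/2}\Gamma\mathcal P\phi\|+\theta^{-1+\nu}\mathsf e_{j-1}\big)\mathsf e_j .
$$
After $\mathsf d_j$ is absorbed, the coefficient of $\mathsf e_j^2$ is integrable. Apply Gronwall's inequality for $j=0,1,2$ in turn, losing a factor $\theta^\nu$ at each step. Finally, replacing $q_*$ by $q$ changes $\mu$ and $\mu'$ by factors of at most $C\theta^{6\nu}$. ∎

We also need two Hardy inequalities for $\phi\in\dot H^1$:
$$
\|\langle q\rangle^{-1}\phi\|\lesssim\theta^{1/2}\|\nabla\phi\|,\qquad \|\mu_3^{1/2}\phi\|\lesssim\|\mu_2^{1/2}\nabla\phi\|. \tag{5.8}
$$
To prove them, work on a ray and put $U=r\phi$. The one-dimensional Hardy inequality centred at $r=\tau$ gives
$$
\|U/\langle q\rangle\|_{L^2(dr)}\lesssim\|U'\|_{L^2(dr)}+|U(\tau)|.
$$
The first inequality follows from $|U(\tau)|\le\tau^{1/2}\|U'\|_{L^2(dr)}$. For the second, integration by parts gives
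$$
U(\tau)^2+\int_\tau^\infty\phi^2r^2dr\le2\int_\tau^\infty\langle q\rangle|\phi\,\partial_r\phi|\,r^2dr,
$$
and we apply the Cauchy–Schwarz inequality.

**Proposition 5.4.** *Under (5.1), $\mathcal E+\|\partial\psi\|_k\preceq\theta^{1/2}$.*

*Proof.* Let $h_2$ solve $\mathcal Ph_2=\mathcal Lh+\mathcal N$ with zero Cauchy data. Put $h_1=\psi-h_2$ and $h_*=h_0+h_1$, so that $h=h_*+h_2$. Since $\mathcal Ph_1=\mathcal M-\mathcal Ph_0$, Lemma 5.2, Lemma 5.3 with weight $\mu_1$, and (5.8) give
$$
\|\partial\Gamma h_*\|\preceq1,\qquad \|\langle q\rangle^{-1}\Gamma h_*\|\preceq\theta^{1/2}. \tag{5.9}
$$

Let $\zeta$ be smooth, with $\zeta=0$ on $[0,1/4]$ and $\zeta=1$ on $[1/2,\infty)$. Put $\Xi=\zeta(r/\theta)\Pi$ and $h_3=\Xi h_2$. Since $S\Pi=0$ and $S(r/\theta)=r/\theta^2$,
$$
|\partial^m\Xi|\lesssim\tau_+^{-m},\qquad |\partial^m\Gamma^\beta\Xi|\lesssim\tau_+^{-m-1}\quad(\beta\ne0). \tag{5.10}
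$$
For $j=2,3$, let $E_j,D_j,N_j$ be the norms of $h_j$ with weight $\mu_j$. Set
$$
\mathcal K=\theta^{-1/2}+\theta^{-5/4}E_2+\theta^{-1}D_2 .
$$

*Step 1: the remainder in Lemma 2.1 satisfies $\|\mu_2^{1/2}\mathfrak r\|\preceq\mathcal K$.* For every term except the one containing $(\Gamma h)_{LL}$, this follows by inserting $h=h_*+h_2$ and using (5.6), (5.8) and (5.9).

For the remaining term, subtract the gauge conditions for $g$ and $\hat g$. This expresses $\mathcal Gh$ as a sum of terms $(g^{-1}-\eta^{-1})\partial h$ and $h\,\partial\hat g$ with smooth coefficients. Hence
$$
\|\mathcal G\Gamma h\|\preceq\theta^{-1}\big(\mathcal E+\|\langle q\rangle^{-1}\Gamma h\|\big)\preceq\theta^{-1/2}+\theta^{-1}E_2 .
$$
By (2.5), the function $\phi=(\Gamma h)_{LL}$ satisfies $|\partial_r\phi|\lesssim|\bar\partial\Gamma h_2|+\Upsilon$, where $\|\Upsilon\|\preceq1+\theta^{-1}E_2$. With $q_-=\min(q,0)$, we have
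$$
\int_r^\infty\frac{r^2\,ds}{s^2\mu_2'(s-\tau)}\lesssim\langle q_-\rangle^3+\log(2\tau_+).
$$
Integrating inward from infinity along a ray and using Cauchy–Schwarz gives
$$
r^2|\phi|^2\lesssim r\int_0^\infty\Upsilon^2s^2ds+\big(\langle q_-\rangle^3+\log(2\tau_+)\big)\int_0^\infty\mu_2'|\bar\partial\Gamma h_2|^2s^2ds .
$$
Multiply by $\tau_+^{-2+2\nu}\mu_2\langle q\rangle^{-4}$ and integrate in $dr\,d\omega$. The factor $\mu_2\langle q\rangle^{-4}$ is comparable to $\langle q\rangle^{-2}$ for $q>0$ and to $\langle q\rangle^{-4}$ for $q<0$. Therefore
$$
\|\mu_2^{1/2}\tau_+^{-1+\nu}\langle q\rangle^{-2}\phi\|\preceq\theta^{-1/2}\|\Upsilon\|+\theta^{-1}D_2\preceq\mathcal K.
$$

*Step 2: the equation for $h_2$.* Where $\zeta\ne1$ we have $\langle q\rangle\approx\tau_+$. Together with (5.10), this gives
$$
|\Pi\partial_\tau\Gamma h_2|\lesssim|\partial\Gamma h_3|+\tau_+^{-1}\big(\langle q\rangle|\partial\Gamma h_2|+|\Gamma h_2|\big).
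$$
Lemma 2.1, Step 1, (5.4), (5.6), (5.8) and (5.9) now yield
$$
\|\mu_2^{1/2}\Gamma\mathcal Ph_2\|\preceq\mathcal K+\theta^{-1}E_3. \tag{5.11}
$$

*Step 3: the equation for $h_3$.* We have $\mathcal Ph_3=\Xi(\mathcal Lh+\mathcal N)+[\mathcal P,\Xi]h_2$. The operator $\Xi$ annihilates $\mathfrak b\,L\otimes L$. When a commuting field falls on $\Xi$ we gain $\tau_+^{-1}$, and $\tau_+^{-1}\mathfrak b$ satisfies the bound stated for $\mathfrak r$. By Step 1 and (5.4), the first term contributes $\preceq\mathcal K$.

Where $\zeta=1$, we have $\partial_\tau\Xi=\partial_r\Xi=0$, so $\eta^{ij}\partial_i\Xi\,\partial_j\phi$ involves only $\bar\partial\phi$. Using (5.10), we obtain everywhere
$$
|\Gamma[\Box,\Xi]h_2|\lesssim\tau_+^{-1}|\bar\partial\Gamma h_2|+\tau_+^{-2}\big(\langle q\rangle|\partial\Gamma h_2|+|\Gamma h_2|\big).
$$
By (5.6) and (5.8), the norm of this with weight $\mu_3$ is $\lesssim\theta^{-1}D_2+\theta^{-2}E_2$. The commutator of $\Xi$ with $H^{ij}\partial_i\partial_j$ contributes $\preceq\theta^{-2}E_2$. Its commutator with the first order part of $\mathcal P$ contributes $\lesssim\theta^{-5/4}E_2$, by (5.3). Thus
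$$
\|\mu_3^{1/2}\Gamma\mathcal Ph_3\|\preceq\mathcal K. \tag{5.12}
$$

*Step 4: conclusion.* Lemma 5.3 and (5.12) give $N_3\preceq\int_0^\tau\mathcal K$. Lemma 5.3 and (5.11) then give $N_2\preceq\int_0^\tau\mathcal K$. On a fixed bounded time interval, $D_2\lesssim E_2$ and Gronwall's inequality bound $N_2$.

For later times, we use $\int_0^\tau D_2\le\tau^{1/2}N_2(\tau)$ and integrate $\int\theta^{-1}D_2$ by parts. The result is
$$
N_2(\tau)\le C\theta^{c\nu}\Big(\theta^{1/2}+\theta^{-1/2}N_2(\tau)+\int_0^\tau(1+s)^{-5/4}N_2(s)\,ds\Big).
$$
Since $c\nu<1/4$, the middle term can be absorbed for large $\tau$, and $(1+s)^{-5/4+c\nu}$ is integrable. Gronwall's inequality for $\theta^{-c\nu}N_2$ gives $N_2\preceq\theta^{1/2}$. With (5.9) and Lemma 5.2, this proves the proposition. ∎

### 5.5. Dispersive estimates

Although the energy of $\psi$ may grow, its derivatives decay near the fluid.

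**Proposition 5.5.** *Under (5.1),*
$$
\|\partial\psi\|_{H^k(\mathcal B_\tau)}\preceq\theta^{-1},\qquad \|\partial S\psi\|_{H^{k-1}(\mathcal B_\tau)}\preceq\theta^{-1/2}.
$$

*Proof.* By Proposition 5.4, we may assume that $\tau$ is large. On $r\le\tau/2$, (2.4) and Hardy's inequality bound $\Gamma\mathcal Lh$ in $L^2$ by $C\theta^{-2+2\nu}\mathcal E$. Also $\epsilon^2\mathcal E\|\partial\psi\|_k\preceq\theta^{-1}$. From (2.3), (5.3), (5.4) and Lemma 5.2 we get
$$
\|\Gamma^\beta(\Box\psi+\hat H^{ij}\partial_i\partial_j\psi)\|_{L^2(r\le\tau/2)}\preceq\theta^{-1},\qquad |\beta|\le k-1. \tag{5.13}
$$
In particular, $\|\Box\Gamma^\beta\psi\|_{L^2(r\le\tau/2)}\preceq\theta^{-1/2}$.

For any $\phi$,
$$
\tau\,\partial_\tau\partial_i\phi=\partial_i(S-1)\phi-x\cdot\nabla\partial_i\phi. \tag{5.14}
$$
Using this twice on $r\le\tau/2$ gives
$$
(\delta^{IJ}-\tau^{-2}x^Ix^J)\partial_I\partial_J\phi=\Box\phi+O\big(\tau^{-1}(|\partial\phi|+|\partial S\phi|)\big).
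$$
The operator on the left is uniformly elliptic there. The interior elliptic estimate at scale $\tau$, (5.14), and Hardy's inequality on a ball yield
$$
\|\partial^2\phi\|_{L^2(r\le\tau/4)}+\|r^{-1}\partial\phi\|_{L^2(r\le\tau/4)}\lesssim\|\Box\phi\|_{L^2(r\le\tau/2)}+\tau^{-1}\big(\|\partial\phi\|+\|\partial S\phi\|\big).
$$
For $|\beta|\le k-1$ and $\beta_0\le1$, we conclude that
$$
\|\partial^2\Gamma^\beta\psi\|_{L^2(r\le\tau/4)}+\|r^{-1}\partial\Gamma^\beta\psi\|_{L^2(r\le\tau/4)}\preceq\theta^{-1/2}. \tag{5.15}
$$
Choose $r_\tau=C\theta^\nu$ so that $\mathcal B_\tau\subset\{r\le r_\tau/2-1\}$. Then
$$
\|\partial\psi\|_{H^k(r\le r_\tau)}+\|\partial S\psi\|_{H^{k-1}(r\le r_\tau)}\preceq\theta^{-1/2}, \tag{5.16}
$$
which proves the second assertion.

For the time derivative in the first assertion, the rescaled Sobolev inequality gives
$$
\|S\psi\|_{L^\infty(r\le\tau/4)}\lesssim\tau^{-1/2}\|\nabla S\psi\|+\tau^{1/2}\|\nabla^2S\psi\|_{L^2(r\le\tau/4)}\preceq1 .
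$$
Since $\tau\partial_\tau\psi=S\psi-x\cdot\nabla\psi$, this and (5.16) give $\|\partial_\tau\psi\|_{H^k(\mathcal B_\tau)}\preceq\theta^{-1}$.

For the spatial derivatives, write $\Delta\psi=\Box\psi+\partial_\tau^2\psi$. Inserting (5.15) into (5.13) and (5.14) gives
$$
\|\Box\psi\|_{H^{k-1}(r\le\tau/4)}\preceq\theta^{-1},\qquad
\|r^{-1}\partial_\tau^2\psi\|_{L^2(r\le\tau/4)}+\|\partial_\tau^2\psi\|_{H^{k-1}(r\le r_\tau)}\preceq\theta^{-3/2}. \tag{5.17}
$$
Let $\vartheta$ be a cutoff at scale $\tau$, equal to one on $r\le\tau/8$ and supported in $r<\tau/4$. Then
$$
\Delta(\vartheta\psi)=\vartheta\Box\psi+\mathsf s,\qquad \mathsf s=\vartheta\partial_\tau^2\psi+[\Delta,\vartheta]\psi.
$$
By (5.17), Proposition 5.4 and Hardy's inequality, $\|r^{-1}\mathsf s\|\preceq\theta^{-3/2}$.

The function $\vartheta\Box\psi+\mathsf s\,1_{r\le r_\tau}$ has $L^2$ norm $\preceq\theta^{-1}$. Its contribution to $\nabla(\vartheta\psi)$ therefore has $L^6$ norm $\preceq\theta^{-1}$. On $r\le r_\tau/2$, the contribution of the rest of $\mathsf s$ is bounded pointwise by
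$$
C\int_{r_\tau\le r\le\tau/4}r^{-2}|\mathsf s|\,dx\lesssim\tau^{1/2}\|r^{-1}\mathsf s\|\preceq\theta^{-1}.
$$
Thus $\|\nabla\psi\|_{L^2(r\le r_\tau/2)}\preceq\theta^{-1}$. By (5.17), $\|\Delta\psi\|_{H^{k-1}(r\le r_\tau)}\preceq\theta^{-1}$ as well. Interior elliptic regularity gives $\|\nabla\psi\|_{H^k(\mathcal B_\tau)}\preceq\theta^{-1}$. ∎

## 6. The fast Newtonian limit

We first identify the force on the fluid. Let $\varphi=\Delta_y^{-1}\rho(\alpha)$. The matrix $\partial_yY-I$ and its spatial derivatives are $O(\theta^{-1+\nu})$ and vanish outside a fixed ball. Also $\|\varrho\circ\Theta-\rho(\alpha)\|_{H^k}\lesssim\theta^{-1+\nu}$. It follows that $\Delta_y(\Phi\circ\Theta-\varphi)$ is supported in a fixed ball and is $O(\theta^{-1+\nu})$ in $H^{k-1}$. Hence
$$
\|(\nabla\Phi)\circ\Theta-\nabla\varphi\|_{H^k(B_{3R})}\preceq\theta^{-1}.
$$
Combining this with Lemma 5.2 and Proposition 5.5 gives
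$$
\|(\partial_\tau h_{ij})\circ\Theta\|_{H^k(B_{3R})}+\|(\nabla h_{ij})\circ\Theta+2\delta_{ij}\nabla\varphi\|_{H^k(B_{3R})}\preceq\theta^{-1}. \tag{6.1}
$$

**Proposition 6.1.** *Under (5.1), $\|Q\|_{H^k}\lesssim\epsilon\theta^\sigma$.*

*Proof.* Multiply (4.1) by $\epsilon^{-1}(A^0)^{-1}$, and set $C^I=\epsilon^{-1}(A^0)^{-1}A^I$. By (3.3) and (3.6),
$$
\|C^I\|_{H^k}\lesssim1,\qquad \|C^I-\tilde A^I(W)\|_{H^k}\preceq\theta^{-1}.
$$
By Taylor's formula, the terms containing $\partial\hat{\mathbf g}$ equal
$$
\mathsf mW+O_{H^k}\big(\epsilon(1+\mathcal E)\theta^{-2+\nu}\big).
$$
By (3.4), (3.6), (6.1) and Proposition 5.4, the term containing $\partial\mathbf h$ equals $-\epsilon\chi(0,\nabla\varphi)$, up to an error whose $H^k$ norm is $\preceq\epsilon\theta^{-1}$. Therefore
$$
\partial_\tau W+\epsilon C^I\partial_IW=\mathsf mW+\epsilon\big[f-\chi\,(0,\nabla\Delta^{-1}\rho(\alpha))\big]+O_{H^k}(\epsilon\theta^{-1+\sigma}).
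$$

Subtract (4.3). The function $\bar W$ is bounded in $H^{k+1}$, and $\alpha\mapsto\nabla\Delta^{-1}\rho(\alpha)$ is Lipschitz on bounded sets of $H^k$ functions supported in $B_{3R}$. We obtain
$$
\partial_\tau Q+\epsilon C^I\partial_IQ=\mathsf mQ+\mathcal R,\qquad \|\mathcal R\|_{H^k}\lesssim\epsilon\|Q\|_{H^k}+\epsilon\theta^{-1+\sigma}. \tag{6.2}
$$
The matrix $A^0$ symmetrizes this system. By (3.3), (5.1) and (5.5), $|\partial_\tau A^0|\lesssim\theta^{-2+\nu}+\epsilon$ on $B_{3R}$. The energy defined by $\mathsf e^2=\sum_{j\le k}\int\nabla^jQ\cdot A^0\nabla^jQ\,dy$ is comparable to $\|Q\|_{H^k}^2$, and the standard commutator estimates give
$$
\frac{d\mathsf e}{d\tau}\lesssim(\theta^{-2+\nu}+\epsilon)\,\mathsf e+\epsilon\theta^{-1+\sigma}.
$$
The coefficient of $\mathsf e$ has bounded integral over $[0,T/\epsilon]$, and $\mathsf e(0)\lesssim\epsilon$. Gronwall's inequality completes the proof. ∎

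**Proof of Theorem 1.1.**

**(i):** This is Proposition 5.1.

**(ii):** Propositions 6.1, 5.4 and 5.5 bound the three quantities in (5.1) by
$$
C\epsilon^{1-\sigma},\qquad C\epsilon^{-1/2-\sigma},\qquad C\epsilon^{1/2-\sigma}(\epsilon\theta)^{-1},
$$
respectively. Since $\sigma<1/4$, each improves (5.1) by a factor of two when $\epsilon$ is small. In addition, $g-\hat g$ and $V$ are uniformly small, so the system remains uniformly hyperbolic. By the continuation principle, the solution exists and satisfies (5.1) on all of $[0,T/\epsilon]$. By Section 5.2 it solves (1.1) in harmonic gauge.

**(iii):** The support property was proved in Section 5.2. By Lemma 4.1, $W^\sharp-\tilde W=\mathcal U^{-1}Q$ on $\mathcal T$. The estimate follows from (4.2) and Proposition 6.1.

**(iv):** The first bound is Proposition 5.4. By (4.2) and Proposition 6.1, $\|\alpha-\tilde\alpha\|_{H^k}\lesssim\theta^{-1+\sigma}$. We may therefore replace $\varphi$ by $\tilde\Phi$ in (6.1), which gives the second bound.

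**(v):** If $\hat g=\eta$, take $Y=y$. Then $\mathcal U=I$, and $\hat H$, $\mathcal L$, $\mathcal N$ and $h_2$ all vanish. The proof of Lemma 5.2 has no factors $\theta^{c\nu}$, and gives $\epsilon$ in place of $\theta^{-1}$. The unweighted energy estimate and (5.3) then give
$$
\|\partial\psi\|_k\lesssim1,\qquad \|\Box\psi\|_{k-1}\lesssim\epsilon.
$$
In the proof of Proposition 5.5, $r_\tau$ is now constant. The right side of (5.15) becomes $\theta^{-1}$, the bound on $|S\psi|$ becomes $\theta^{-1/2}$, and the two bounds in (5.17) become $\epsilon$ and $\theta^{-2}$. Hence (6.1) holds with right side $C(\epsilon+\theta^{-3/2})$.

Equation (4.3) now has no remainder, so the inhomogeneous term in (6.2) is $O(\epsilon^2+\epsilon\theta^{-3/2})$. Its integral over $[0,T/\epsilon]$ is $O(\epsilon)$, and therefore $\|Q\|_{H^k}\lesssim\epsilon$. ∎

**Proof of Corollary 1.2.** Apply [7, Theorem 1.1] with $k+9$ derivatives and zero scalar field. For small $\lambda_*$ it gives a global vacuum solution in harmonic coordinates, of the form
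$$
\hat g_{ij}=\eta_{ij}+\chi_\infty(r/\tau)\chi_\infty(r)\frac Mr\delta_{ij}+h^1_{ij},
$$
with
$$
|Z_1\cdots Z_mh^1|\le C\lambda_*\tau_+^{-1+C\lambda_*},\qquad m\le k+6.
$$
Once $C\lambda_*\le\nu$, (1.4) holds with $\lambda\lesssim\lambda_*$. After decreasing $\lambda_0$, Lemma 3.1 shows that $B_R$ is caustic-free. ∎
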